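\documentclass[letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\eua}{\mathfrak a}
\newcommand{\eub}{\mathfrak b}
\newcommand{\euc}{\mathfrak c}
\newcommand{\bF}{\mathbb F}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Elementary abelian extensions with Galois scaffolding]{Elementary
abelian extensions have Galois scaffolding exactly when they are dually
one-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11S15}
\keywords{Ramification, Galois module structure, Galois scaffold}

\begin{abstract}
We determine, by explicit Artin--Schreier equations, all fully ramified
elementary abelian $p$-extensions of a local field of either
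characteristic that have a Galois scaffold, and we find the largest
precision that the scaffold can have. From degree $p^3$ on, the class is
strictly larger than Elder's class of near one-dimensional extensions.
We also determine which ramification breaks occur and, over
$\bF_q((\pi))$, the exact proportion of extensions with given breaks
that have a scaffold.
\end{abstract}

\maketitle

\section{Introduction}

In a Galois extension of local fields, a normal basis displays the
Galois action and the powers of a prime element display the valuation.
Elder \cite{Eld} introduced Galois scaffolding in order to see both at
once. He constructed it in characteristic $p$ for the {\em near
one-dimensional} extensions, which in degree $p^n$ are given by equations
\begin{equation}\label{near}
x_i^p-x_i=\Omega_i^{p^{n-1}}\beta+\epsilon_i\qquad(1\le i\le n)
\end{equation}
with small error terms $\epsilon_i$. Which elementary abelian extensions
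have a scaffold, and how precise can it be? This paper answers both
questions.

The definition of a scaffold now in use is due to Byott, Childs and
Elder \cite{BCE}, who showed that a scaffold of high enough precision
decides which ideals are free over their associated orders. Byott and
Elder proved that Elder's condition is necessary for $C_3\times C_3$
\cite{BE13}, and they carried the construction for \eqref{near} over to
characteristic $0$ \cite{BE18}. Sufficient conditions for other groups
are in \cite{EK1,EK2,KS}. Keating \cite{Kea} proved that an extension has
a scaffold if and only if it is semistable in the sense of Bondarko
\cite{Bon}. He deduced that the lower ramification breaks are then
congruent modulo the degree, and observed that for elementary abelian
extensions in characteristic $p$ the precision can be made infinite.
Bondarko had characterized the abelian semistable extensions through the
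Kummer theory of one-dimensional formal groups. That characterization
ranges over all such formal groups. Ours is a system of $n-1$ equations
on the Artin--Schreier constants, and it shows that in characteristic $p$
the additive group is the only one needed.

\medskip
\paragraph{\bf Prototype: Translations}
Let $L/K$ be fully ramified of degree $p^n$ in characteristic $p$, with
Galois group $G$. Suppose that some $y\in L$ has valuation prime to $p$
and satisfies $\sigma y=y+f(\sigma)$, with $f(\sigma)\in K$, for all
$\sigma\in G$. Define $D_j$ by $D_jy^s=\binom sj y^{s-j}$ for
$0\le j,s<p^n$. Taylor's formula reads $\sigma=\sum_jf(\sigma)^jD_j$, and
inverting a Vandermonde matrix shows that $D_j\in K[G]$. The powers of
$y$ have distinct valuations modulo $p^n$, so the effect of $D_j$ on
valuations is evident. We will see that every elementary abelian extension
with a scaffold looks like this, exactly in characteristic $p$ and
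approximately in characteristic $0$.

\subsection{Notation}
Let $K$ be complete for a discrete valuation $v_K$, with prime element
$\pi$ and perfect residue field $\bF$ of characteristic $p$. The
characteristic of $K$ is $0$ or $p$. Let $L/K$ be a fully ramified Galois
extension with group $G\cong C_p^n$, $n\ge1$, and put $N=p^n$. (The degree
is written $p^{n+1}$ in \cite{Eld}.) Let $v$ be the normalized valuation
of $L$, let $\pi_L$ be a prime element, and let $\euP$ be the maximal
ideal of $\euO_L$. Put $\wp(x)=x^p-x$. In characteristic $p$ we have
$v(p)=\infty$, and a quantity of valuation $\ge\infty$ is zero. We often
use the estimate
\begin{equation}\label{cross}
v\Big(\big(\textstyle\sum_j A_j\big)^{p^k}-\sum_j A_j^{p^k}\Big)\ge
v(p)+p^k\min_j v(A_j).
\end{equation}

Put $i(\sigma)=v(\sigma\pi_L-\pi_L)-1$. Then $v(\sigma z-z)\ge
v(z)+i(\sigma)$, with equality if $p\nmid v(z)$. Let $b_1\le\dots\le b_n$
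and $u_1\le\dots\le u_n$ be the lower and upper breaks, counted with
multiplicity. The $b_i$ are congruent modulo $p$, and $u_1=b_1$,
$u_{i+1}-u_i=(b_{i+1}-b_i)/p^i$ \cite[IV]{Ser}. Define
$$i_0=\sum_{\sigma\ne1}i(\sigma)=Nu_n-b_n,\qquad \euc_0=v(p)-i_0,\qquad
\ell_i=p^{n-1}u_i .$$
Since $Nu_i-b_i$ is nondecreasing in $i$, we have
\begin{equation}\label{basic}
u_i\le b_i\le\ell_i,\qquad v(p)-p\ell_i+b_i\ge\euc_0 .
\end{equation}

\subsection{Dually one-dimensional elementary abelian extensions}
Assume that $\euc_0>0$, which is automatic in characteristic $p$. By
\eqref{basic}, $u_i<pv_K(p)/(p-1)$. A ramified cyclic extension of degree
$p$ whose break $u$ is in this range has $p\nmid u$, and is generated by
an $x$ with $\wp(x)\in K$ and $v_K(\wp(x))=-u$
\cite[III (2.3), (2.4)]{FV}. Hence $p\nmid u_ib_i$. Choosing a basis of $G$
adapted to the ramification filtration, we find that $L/K$ has an
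{\em Artin--Schreier system}, by which we mean elements $x_i$ with
$$L=K(x_1,\dots,x_n),\qquad \wp(x_i)=\beta_i\in K,\qquad
v_K(\beta_i)=-u_i .$$
Thus $v(x_i)=-\ell_i$. Any such system determines a basis
$\sigma_1,\dots,\sigma_n$ of $G$, where $\sigma_i$ fixes $x_j$ for $j\ne
i$ and $\sigma_ix_i\equiv x_i+1\bmod\euP$ (see \S2). As $K(x_i)/K$ has
break $u_i$, Herbrand's theorem and a comparison of orders give
$G_b=\langle\sigma_i:b_i\ge b\rangle$. In particular $i(\sigma_i)=b_i$.

For $0\ne w=(w_1,\dots,w_n)\in K^n$ and $k\ge0$, define
$$m(w)=\min_i\{v(w_i)-b_i\},\qquad
\gamma_k(w)=\sum_{i=1}^nw_i^{p^k}\beta_i .$$
We call $L/K$ {\em dually one-dimensional} if $\euc_0>0$ and, for some
Artin--Schreier system, the equations
\begin{equation}\label{dual}
\gamma_1(w)=\gamma_2(w)=\dots=\gamma_{n-1}(w)=0
\end{equation}
have a nonzero solution $w\in K^n$.

The name comes from characteristic $p$. There, Elder's one-dimensional
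extensions are those for which the $\beta_i$ lie on a line over
$K^{p^{n-1}}$. Raising $\gamma_k(w)$ to the power $p^{n-1-k}$, one sees
that \eqref{dual} asks the same of the maximal minors of the Moore matrix
$[\beta_i^{p^j}]_{0\le j\le n-2,\,1\le i\le n}$.

\subsection{Galois scaffolding}
We recall the definition from \cite{BCE}. Suppose that $p\nmid b_i$. Write
$0\le s<N$ in base $p$ as $s=\sum_{i=1}^ns_ip^{n-i}$, and put
$\eub(s)=\sum_is_ip^{n-i}b_i$. For $t\in\mathbb Z$, let $\eua(t)$ be the
unique $s$ with $\eub(s)\equiv-t\bmod N$. A {\em Galois scaffold of
precision} $\euc$, where $1\le\euc\le\infty$, consists of elements
$\lambda_t\in L$ with $v(\lambda_t)=t$ and $\lambda_{t+N}/\lambda_t\in K$,
together with elements $\Psi_1,\dots,\Psi_n$ of the augmentation ideal
$I\subset K[G]$, such that modulo $\euP^{t+p^{n-i}b_i+\euc}$
$$\Psi_i\lambda_t\equiv\begin{cases}
e_{i,t}\lambda_{t+p^{n-i}b_i}\ \text{ for some }e_{i,t}\in\euO_K^\times
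&\text{if }\eua(t)_i\ge1,\\
0&\text{if }\eua(t)_i=0.\end{cases}$$

Our main result is proved in \S3 and \S4.

\begin{theorem}\label{main}
For a fully ramified elementary abelian extension $L/K$ of degree $p^n$,
in either characteristic, the following are equivalent.
\begin{enumerate}
\item[(a)] $L/K$ has a Galois scaffold.
\item[(b)] $\euc_0>0$ and, for some (equivalently, every) Artin--Schreier
system, $K+Kx_1+\dots+Kx_n$ contains an element of valuation prime to $p$.
\item[(c)] $\euc_0>0$ and, for some Artin--Schreier system and some
$w\ne0$, we have $v(\gamma_k(w))\ge p^km(w)$ for $1\le k<n$.
\item[(d)] $L/K$ is dually one-dimensional.
\end{enumerate}
When these hold, there is a scaffold of precision $\euc_0=v(p)-i_0$, and
there is none of larger precision.
\end{theorem}

The scaffold is explicit. Let $c+\sum w_ix_i$ be as in (b), scaled so that
$w_n=1$. Let $\chi_i(\sigma)$ be the Teichm\"uller representative of
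$\sigma x_i-x_i\bmod\euP$, and put $f=\sum w_i\chi_i$. Define $D_j\in
K[G]$ by requiring that $\sigma=\sum_{j=0}^{N-1}f(\sigma)^jD_j$ for all
$\sigma\in G$. Then $\Psi_i$ is a scalar multiple of $D_{p^{n-i}}$. It
follows that the formula of \cite[Theorem 1.1]{Eld} holds in the form
\begin{equation}\label{formula}
v\Big(\prod_{k=0}^{n-1}D_{p^k}^{a_k}\,\rho\Big)=v(\rho)+
\sum_{k=0}^{n-1}a_kp^kb_n
\qquad(0\le a_k<p,\ \ v(\rho)\equiv b_n\bmod N).
\end{equation}
In characteristic $p$ this formula already characterizes the class.

\begin{theorem}\label{charp}
If $K$ has characteristic $p$, then each of the following is also
equivalent to {\rm(a)}.
\begin{enumerate}
\item[(e)] For some $\rho$ with $v(\rho)\equiv b_n\bmod N$, the formula
\eqref{formula} holds with some elements $\theta_k\in I$ in place of the
$D_{p^k}$.
\item[(f)] $L=K(y)$ with $\prod_{\omega\in W}(y+\omega)=\beta\in K$, where
$W\subset K$ is an additive group of order $N$, $p\nmid v_K(\beta)$, and
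$v_K(\beta)<Nv_K(\omega)$ for all $\omega\in W$.
\item[(g)] For any given Artin--Schreier system there are $c\in K$ and
$w\neq0$ with
$$v\Big(c^{p^{n-1}}+\sum_{i=1}^nw_i^{p^{n-1}}
\sum_{j=0}^{n-2}\beta_i^{p^j}\Big)\ge p^{n-1}m(w).$$
\end{enumerate}
\end{theorem}

Condition (g) is a problem of linear algebra in $K$ over $K^{p^{n-1}}$.
The remaining results, proved in \S5, compare our class with Elder's.

\begin{corollary}\label{error}
If $\euc_0>0$ and $L/K$ has an Artin--Schreier system of the form
\eqref{near} with $v_K(\epsilon_i)\ge-b_i/p^{n-1}$, then $L/K$ has a Galois
scaffold.
\end{corollary}

The bound in \cite[(6)]{Eld} is $v_K(\epsilon_i)>-b_n/p^{n-1}+u_n-u_i$.
Ours allows more error, by the amount
$\sum_{j\ge i}(b_{j+1}-b_j)(p^{-j}-p^{1-n})$. For odd $p$ it is optimal up
to an additive constant (Lemma \ref{sharp}).

\begin{corollary}\label{breaks}
Positive integers $b_1\le\dots\le b_n$ are the lower breaks of an
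elementary abelian extension of $K$ with a Galois scaffold if and only if
they are prime to $p$, they are congruent modulo $p^n$, no value occurs
more than $[\bF:\bF_p]$ times, and $(p-1)\sum_ib_i/p^i<v_K(p)$.
\end{corollary}

For $n=2$ in characteristic $p$, \eqref{dual} says that $\beta_2/\beta_1$
is a $p$th power. So, with the above definition of a scaffold, Elder's
condition is necessary in degree $p^2$ for every $p$, as was suggested in
\cite{BE13}. For $n\ge3$ it is not necessary. Near one-dimensional
extensions have $u_i\equiv u_1\bmod p^{n-1}$, whereas Corollary
\ref{breaks} allows $b_i=1+(i-1)N$, and then $u_n-u_{n-1}=p$.

\begin{theorem}\label{count}
Let $K=\bF_q((\pi))$, and let $b_1,\dots,b_n$ satisfy the conditions of
Corollary \ref{breaks}. Among the fully ramified elementary abelian
extensions of $K$ with these lower breaks, the proportion that have a
Galois scaffold is exactly $q^{-\Delta}$, where
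$$\Delta=\sum_{i=1}^n\left(\Big\lceil\frac{(p-1)u_i}{p}\Big\rceil-
\Big\lceil\frac{(p^{n+1-i}-1)b_i}{p^n}\Big\rceil\right).$$
\end{theorem}

The introduction of \cite{Eld} also describes a looser notion. It asks
only for some basis of $K[G]$ that carries every $\rho$ of a certain
valuation to elements whose valuations are distinct modulo $N$. Lemma
\ref{weak} shows that this notion is strictly weaker than the one above,
so Theorem \ref{main} does not extend to it. We do not classify the
extensions that satisfy it.

\section{Cyclic extensions of degree $p$}

In characteristic $p$, the Galois group moves an Artin--Schreier generator
by an additive character, and a constant can be added to the generator
freely. This section measures how far these facts fail in characteristic
$0$.

Let $E=K(x)\subseteq L$, where $\wp(x)=\beta\in K$ and $v_K(\beta)=-u<0$
with $p\nmid u$. Put $\ell=-v(x)$, and assume that
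$\kappa=v(p)-(p-1)\ell>0$. When $\euc_0>0$, this holds for each $x_i$ by
\eqref{basic}. The roots of $\wp(X)=\beta$ are the $x+z$, where $z$ is a
root of
$$Z^p-Z+ZB(Z),\qquad B(Z)=\sum_{j=1}^{p-1}\binom pjx^{p-j}Z^{j-1}.$$
The coefficients of $B$ have valuation at least $\kappa$. By Hensel's lemma
this polynomial splits in $E$, with one root above each element of $\bF_p$.
So $E/K$ is cyclic with break $u$, and $\sigma\mapsto\sigma x-x\bmod\euP$
is a homomorphism $G\to\bF_p$. Let $\chi\colon G\to K$ be its
Teichm\"uller lift.

\begin{lemma}\label{teich}
For $\sigma\in G$ and $z=\sigma x-x$, we have
$\chi(\sigma)=z(1-B(z))^{-1/(p-1)}$. Moreover there are $c_j\in K$ with
$v(c_j)\ge v(p)$ such that
$$\chi(\sigma\tau)=\chi(\sigma)+\chi(\tau)+
\sum_{j=1}^{p-1}c_j\chi(\sigma)^j\chi(\tau)^{p-j}\qquad
(\sigma,\tau\in G).$$
\end{lemma}
\begin{proof}
The power is defined by the binomial series, which has $p$-integral
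coefficients. If $z\ne0$ then $z^{p-1}=1-B(z)$, so the first expression is a
$(p-1)$st root of unity congruent to $z$.

For the second statement we may assume characteristic $0$. Write $[a]$ for
the Teichm\"uller lift of $a\in\bF_p$. The function $[a+a']-[a]-[a']$ takes
values in $p\mathbb Z_p$ and vanishes when $aa'=0$. It is therefore a
$p\mathbb Z_p$-combination of the $[a]^j[a']^k$ with $1\le j,k\le p-1$. It
is homogeneous of degree $1$ under $\bF_p^\times$, so only terms with
$j+k=p$ occur.
\end{proof}

\begin{lemma}\label{shift}
Let $a\in K$ with $v(a)>v(x)$. There is an $\eta\in E$ with $v(\eta)\ge
v(a)+\kappa$ such that $\beta'=\wp(x+a+\eta)$ lies in $K$. Moreover
$v(\beta'-\beta-\wp(a)-\eta^p)\ge v(a)+\kappa$.
\end{lemma}
\begin{proof}
Suppose that $z\in E$ has $v(z)=v(x)$ and $\wp(z)=c+\xi$, with $c\in K$ and
$v(\xi)>v(x)$. Then $\wp(z+\xi)-c-\xi^p$ has valuation at least
$v(\xi)+\kappa$. Write $\xi=\sum_{j<p}e_jx^j$ with $e_j\in K$, so that
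$v(e_jx^j)\ge v(\xi)$. By \eqref{cross}, $\xi^p$ differs from $\sum
e_j^p(\beta+x)^j$ by an element of valuation at least $v(\xi)+\kappa$. This
sum differs from $\sum e_j^p\beta^j\in K$ by an element of valuation at
least $pv(\xi)-(p-1)v(x)>v(\xi)$. Thus $\wp(z+\xi)=c'+\xi'$ with $c'\in K$
and $v(\xi')>v(\xi)$.

Start from $z=x+a$ and $c=\beta+\wp(a)$, for which $v(\xi)\ge v(a)+\kappa$,
and iterate. The limit is $x+a+\eta$. The last claim follows on expanding
$(x+a+\eta)^p$.
\end{proof}

\begin{lemma}\label{power}
Let $K$ have characteristic $0$. Let $\theta\in I$ satisfy $v(\theta z)\ge
v(z)+r$ for all $z\in E$. Then
$v(\theta^px+p(\theta x)^p)>v(p)+p(r-\ell)$.
\end{lemma}
\begin{proof}
Let $\tau=\sigma-1$, where $\chi(\sigma)=1$. On $E$, the operator $\tau$
raises valuations by at least $\ell$, and $\theta$ acts as
$\sum_{j=1}^{p-1}a_j\tau^j$ with $a_j\in K$. For $j<p$, the elements
$\tau^jx^{p-1}$ have valuations $-(p-1-j)\ell$, which are distinct modulo
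$N$. Hence $v(a_j)\ge r-j\ell$. As $\tau x\equiv1\bmod\euP$, we have
$v(\tau^jx)>(j-1)\ell$ for $j\ge2$. Therefore $v(\theta x-a_1)>r-\ell$.

From $(1+\tau)^p=1$ we get $v(\tau^px+p)>v(p)$, and so
$v(\tau^jx)>v(p)+(j-p)\ell$ for $j>p$. Finally $\theta^p$ acts as
$\sum_{j\ge p}A_j\tau^j$, with $A_p=a_1^p$ and $v(A_j)\ge pr-j\ell$. Thus
$v(\theta^px+pa_1^p)>v(p)+p(r-\ell)$, and the result follows.
\end{proof}

\section{Galois scaffolding}

In this section we prove that (a) and (b) are equivalent. The tool is a
valuation $d$ on functions $G\to L$. It is Bondarko's filtration of
$L\otimes_KL$ \cite{Bon} in another notation. The passage between scaffolds
and $K$-valued functions is adapted from Keating \cite{Kea}. The new step
is to make the function linear in the $\chi_i$.

Identify $L[G]$ with $\mathrm{End}_K(L)$, and put
$\nu(\theta)=\min_{z\ne0}\{v(\theta z)-v(z)\}$. Call $z_1,\dots,z_N\in L$ a
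{\em valuation basis} if their valuations are distinct modulo $N$. The
minimum defining $\nu$ can be taken over any valuation basis. For
$\theta=\sum a_\sigma\sigma$ and $g\colon G\to L$, put
$\pair\theta g=\sum a_\sigma g(\sigma)$, and define
$$d(g)=\min_{\theta\ne0}\{v(\pair\theta g)-\nu(\theta)\}.$$
For $z\in L$, let $\hat z$ be the function $\sigma\mapsto\sigma z$, so that
$\pair\theta{\hat z}=\theta z$. Put $\delta z=\hat z-z$. If $\{z_j\}$ is a
valuation basis, then $\{\hat z_j\}$ is an $L$-basis of the functions, and
\begin{equation}\label{norm}
d\Big(\sum_j a_j\hat z_j\Big)=\min_jv(a_jz_j)\qquad(a_j\in L).
\end{equation}
Indeed, $\ge$ is clear, and $\le$ follows by taking for $\theta$ the
projection onto $Kz_j$. Consequently $d(a\hat z)=v(a)+v(z)$ and
$d(gh)\ge d(g)+d(h)$. Taking $\theta=\sigma$ and $\theta=\sigma-1$ gives
\begin{equation}\label{value}
v(g(\sigma))\ge d(g),\qquad v(g(\sigma)-g(1))\ge d(g)+i(\sigma).
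\end{equation}
Using \eqref{norm} with $z_1=1$, we also find that
\begin{equation}\label{const}
\text{for each $z\in L$ there is a $c\in K$ with }v(z+c)\ge d(\delta z).
\end{equation}

\begin{lemma}\label{taylor}
Let $y\in L$ have valuation $m$ prime to $p$. Let $f\colon G\to K$ satisfy
$f(1)=0$ and $d(\delta y-f)\ge m+\euc$, where $\euc\ge1$.
\begin{enumerate}
\item[(i)] $v(f(\sigma))=m+i(\sigma)$ for $\sigma\ne1$. In particular
$b_i\equiv-m\bmod N$.
\item[(ii)] The $f^j$ with $0\le j<N$ are a basis of the functions on $G$.
The dual basis $D_j\in K[G]$ satisfies $D_0=1$, $D_j\in I$ for $j>0$, and
$$v\Big(D_jy^s-\binom sjy^{s-j}\Big)\ge(s-j)m+\euc\qquad(0\le j,s<N).$$
\item[(iii)] $\euc_0>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{value}, since $v(\sigma y-y)=m+i(\sigma)$.

The $y^j$ are a valuation basis, and the functions
$(\delta y/y)^j=(\hat y/y-1)^j$ arise from the $(\hat y/y)^j$ by a
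unitriangular integer matrix. Also $d(f^j-(\delta y)^j)>jm$. So \eqref{norm}
gives $d(\sum a_jf^j)=\min\{v(a_j)+jm\}$, and the $f^j$ are a basis. Applying
this to $\hat z=\sum(D_jz)f^j$ shows that $\nu(D_j)\ge-jm$. We have $D_0=1$
because $f(1)=0$, and $D_j\in I$ for $j>0$ because $\pair{D_j}{f^0}=0$.
Finally $d(\hat y^s-(y+f)^s)\ge sm+\euc$, and pairing with $D_j$ proves (ii).

For (iii), note that $\sigma=\sum f(\sigma)^jD_j$. Put $g=f/y$. Then
$g(\sigma\tau)=F(g(\sigma),g(\tau))$, where
$$F(X,Y)=\sum_{j,k}\pair{D_jD_k}f\,y^{j+k-1}X^jY^k .$$
The bound on $\nu(D_j)$ gives $F\in\euO_L[X,Y]$, and $D_0=1$ gives
$F\equiv X+Y\bmod XY$. Iterating $F$, we obtain $Q=pX+\dots\in\euO_L[X]$ with
$Q(g(\sigma))=g(\sigma^p)=0$ for all $\sigma$. The $g(\sigma)$ are distinct,
since the $f^j$ are a basis, and they are integral by (i). So
$\prod_\sigma(X-g(\sigma))$ divides $Q$ in $\euO_L[X]$. Comparing
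coefficients of $X$ gives $v(p)\ge i_0$. By (i), $i_0\equiv m\bmod N$, so
equality is impossible.
\end{proof}

\begin{lemma}\label{linear}
Assume that $\euc_0>0$, and fix an Artin--Schreier system. Let $c\in K$ and
$0\neq w\in K^n$. Put $y=c+\sum w_ix_i$ and $f=\sum w_i\chi_i$.
\begin{enumerate}
\item[(i)] $d(\chi_i)\ge-\ell_i$ and $d(\delta y-f)\ge m(w)+\euc_0$.
\item[(ii)] $v(y)\le m(w)$, with equality if and only if $p\nmid v(y)$. In
that case $v(w_i)=m(w)+b_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $d(\delta x_i)\ge-\ell_i$. So in the notation of \S2, applied to
$x_i$, we have $d(B(\delta x_i))\ge v(p)-(p-1)\ell_i>0$. The series in Lemma
\ref{teich} then gives $d(\chi_i-\delta x_i)\ge v(p)-p\ell_i$. Now (i)
follows from \eqref{basic}.

For (ii), note that $v(w_i)=v(\sigma_iy-y)\ge v(y)+b_i$, with equality if
$p\nmid v(y)$. Conversely, $m(w)$ is always prime to $p$.
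\end{proof}

\begin{proposition}\label{suff}
If {\rm(b)} holds for some Artin--Schreier system, then $L/K$ has a Galois
scaffold of precision $\euc_0$, and \eqref{formula} holds.
\end{proposition}
\begin{proof}
Let $y=c+\sum w_ix_i$ have valuation prime to $p$. By Lemma \ref{linear} we
may scale it so that $w_n=1$ and $v(y)=-b_n$, and Lemma \ref{taylor} applies
with $\euc=\euc_0$. All $b_i$ are congruent modulo $N$, so
$t\equiv-\eua(t)b_n\bmod N$. Let $\lambda_t$ be $y^{\eua(t)}$ times the
power of $\pi$ that gives it valuation $t$. Choose $\alpha_i\in K$ with
$v(\alpha_i)=p^{n-i}(b_i-b_n)$, and put $\Psi_i=\alpha_iD_{p^{n-i}}$. The
coefficient $\binom s{p^{n-i}}$ is congruent to the digit $s_i$ modulo $p$,
and $v(p)\ge\euc_0$. So Lemma \ref{taylor}(ii) gives the congruences that
define a scaffold.

If $t\equiv b_n\bmod N$, then every digit of $\eua(t)$ is $p-1$. Formula
\eqref{formula} follows, first for $\rho=\lambda_t$, and then for any
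$\rho$ of valuation $t$ because $\nu(D_j)\ge jb_n$.
\end{proof}

\begin{proposition}\label{nec}
If $L/K$ has a Galois scaffold, then $\euc_0>0$ and {\rm(b)} holds for
every Artin--Schreier system.
\end{proposition}
\begin{proof}
Put $\Psi^{(s)}=\prod\Psi_i^{s_i}$. By induction from the definition,
$v(\Psi^{(s)}\lambda_t)\ge t+\eub(s)$, with equality exactly when
$s_i\le\eua(t)_i$ for all $i$. Given $\theta=\sum a_s\Psi^{(s)}$ with
$a_s\in L$, take the least $s$ that minimizes $v(a_s)+\eub(s)$, and apply
$\theta$ to a $\lambda_t$ with $\eua(t)=s$. This shows that
$\nu(\theta)=\min_s\{v(a_s)+\eub(s)\}$. So the $\Psi^{(s)}$ are a basis of
$L[G]$, and
\begin{equation}\label{test}
d(g)=\min_s\{v(\pair{\Psi^{(s)}}g)-\eub(s)\}.
\end{equation}

Note that $\Psi^{(1)}=\Psi_n$. Let $h\colon G\to K$ pair to $1$ with
$\Psi^{(1)}$ and to $0$ with every other $\Psi^{(s)}$. Thus $h(1)=0$ and
$d(h)=-b_n$. Since $\eua(-b_n)=1$, some multiple $\lambda$ of
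$\lambda_{-b_n}$ by a unit of $K$ has $\Psi_n\lambda\equiv1\bmod\euP$, and
$v(\Psi^{(s)}\lambda)>\eub(s)-b_n$ for $s>1$. By \eqref{test},
$d(\delta\lambda-h)>-b_n$. Lemma \ref{taylor} now shows that $\euc_0>0$ and
that $v(h(\sigma))=i(\sigma)-b_n$ for $\sigma\neq1$.

Fix any Artin--Schreier system. The $n-1$ linear equations
$$\pair{\Psi_k}{\textstyle\sum_i w_i\chi_i}=0\qquad(1\le k<n)$$
have a nonzero solution $w\in K^n$. Put $f=\sum w_i\chi_i$ and $m=m(w)$.
Suppose that $\sum_i s_i\ge2$. Then $\Psi^{(s)}=\theta\theta'$ with
$\theta,\theta'\in I$ and $\nu(\theta)+\nu(\theta')=\eub(s)$. By Lemma
\ref{teich},
$$\pair{\theta\theta'}{\chi_i}=\sum_{j=1}^{p-1}c_j\pair\theta{\chi_i^j}
\pair{\theta'}{\chi_i^{p-j}},$$
which has valuation at least $v(p)+\eub(s)-p\ell_i$ by Lemma
\ref{linear}(i). Hence $v(\pair{\Psi^{(s)}}f)\ge m+\euc_0+\eub(s)$, by
\eqref{basic}. So \eqref{test} gives
$$f=ah+g,\qquad\text{where } a=\pair{\Psi_n}f,\quad g(1)=0,\quad d(g)>m .$$

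Evaluate this at a $\sigma_i$ for which $v(w_i)=m+b_i$. We have
$f(\sigma_i)=w_i$, and $v(g(\sigma_i))>m+b_i$ by \eqref{value}. Thus
$v(a)=m+b_n$, and therefore $d(f)\ge m$. By Lemma \ref{linear}(i) and
\eqref{const}, some $y=c+\sum w_ix_i$ has $v(y)\ge m$. By Lemma
\ref{linear}(ii), $p\nmid v(y)$.
\end{proof}

\section{Dually One-dimensional Elementary Abelian Extensions}

We now translate (b) into equations over $K$, and then bound the
precision. Assume that $\euc_0>0$. Fix an Artin--Schreier system and
$w\ne0$, and write $m=m(w)$ and $\gamma_k=\gamma_k(w)$. We study the linear
forms $z_k=\sum_iw_i^{p^k}x_i$. Forms of this kind, with Moore minors as
coefficients, are also used in \cite{EK1,EK2}. Since $x_i^p=x_i+\beta_i$,
the estimates \eqref{cross} and \eqref{basic} give
\begin{equation}\label{frob}
v(z_{k-1}^p-z_k-\gamma_k)\ge p^km+\euc_0\qquad(k\ge1).
\end{equation}
Since $u_i\le b_i$, we also have
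\begin{equation}\label{top}
v(z_{n-1})\ge p^{n-1}m,\qquad v(z_n)>p^nm .
\end{equation}

\begin{lemma}\label{cb}
If $v(\gamma_k)\ge p^km$ for $1\le k<n$, then $v(z_0)=m$. Thus {\rm(c)}
implies {\rm(b)}.
\end{lemma}
\begin{proof}
By \eqref{top}, \eqref{frob} and descending induction, $v(z_k)\ge p^km$ for
$0\le k<n$. Now apply Lemma \ref{linear}(ii).
\end{proof}

\begin{proposition}\label{bd}
Condition {\rm(b)} implies {\rm(d)}.
\end{proposition}
\begin{proof}
Let $c_0+z_0$ have valuation prime to $p$, so that its valuation is $m$.
Define $c_k=c_{k-1}^p+\gamma_k$ and $y_k=c_k+z_k$. We claim that
$v(y_k)=p^km$ for $0\le k\le n$. Suppose that this holds for $k-1<n$. Then
$N\nmid v(y_{k-1})$, so $v(c_{k-1})\ge v(z_{k-1})$. The estimate that gave
\eqref{frob} therefore gives $v(y_{k-1}^p-y_k)\ge p^km+\euc_0$, which proves
the claim.

Thus $1,y_0,\dots,y_{n-1}$ have distinct valuations modulo $N$, and they
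form a basis of $K+\sum Kx_i$. Write $x_i=-a_i+\sum_{k<n}e_{ik}y_k$. Every
term on the right has valuation at least $-\ell_i$, and $v(a_i)>-\ell_i$
because $N\nmid\ell_i$. Comparing coefficients of $1,x_1,\dots,x_n$, we see
that $[e_{ik}]$ is the inverse of $[w_i^{p^k}]$, and that
\begin{equation}\label{solve}
\sum_iw_i^{p^k}a_i=c_k\qquad(0\le k<n).
\end{equation}
We also have the bound $v(e_{ik})\ge-\ell_i-p^km$, which involves only $w$.

We now improve the system and keep $w$ fixed. Suppose that we have a system,
constants satisfying $c_k=c_{k-1}^p+\gamma_k$, and a solution of
\eqref{solve} with $v(a_i)\ge-\ell_i+h$, where $h\ge1$. Lemma \ref{shift}
gives a new system $x_i'=x_i+a_i+\eta_i$, with
$$\beta_i'=\beta_i+a_i^p-a_i+\eta_i^p+\xi_i,\qquad
v(\eta_i),\,v(\xi_i)\ge v(p)-p\ell_i+h .$$
For $1\le k<n$, we use \eqref{solve} and $\gamma_k-c_k=-c_{k-1}^p$ to find
$$\gamma_k'=\Big[\sum_i(w_i^{p^{k-1}}a_i)^p-
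\Big(\sum_iw_i^{p^{k-1}}a_i\Big)^p\Big]
+\sum_i(w_i^{p^{k-1}}\eta_i)^p+\sum_iw_i^{p^k}\xi_i .$$
By \eqref{cross} and \eqref{basic}, each of the three parts has valuation at
least $p^km+h+\euc_0$. In characteristic $p$, this is \eqref{dual}.

In characteristic $0$, put $c_0'=0$ and $c_k'=(c_{k-1}')^p+\gamma_k'$. Then
$v(c_k')\ge p^km+h+\euc_0$. So the new solution $a_i'=\sum_ke_{ik}c_k'$ of
\eqref{solve} has $v(a_i')\ge-\ell_i+h+\euc_0$. We may therefore repeat the
step with $h+\euc_0$ in place of $h$. The resulting systems converge to one
that satisfies \eqref{dual}.
\end{proof}

\begin{proposition}\label{optimal}
In characteristic $0$, every Galois scaffold on $L/K$ has precision at most
$\euc_0$.
\end{proposition}
\begin{proof}
By Propositions \ref{nec} and \ref{bd}, we may choose a system and a $w$
that satisfy \eqref{dual}. Then $v(z_0)=m$ and $v(w_i)=m+b_i$ for all $i$.

We first show that $v(\gamma_0)=m-i_0$. Let $r$ be the multiplicity of
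$b_n$, and let $0\le k<r$. In passing from $i$ to $i+1$, the valuation of
$w_i^{p^k}\beta_i$ changes by $(p^k-p^{n-i})(b_{i+1}-b_i)$. So the terms of
least valuation in $\gamma_k$ are those with $i>n-r$. For these $i$, the
residues of $w_i/w_n$ are independent over $\bF_p$, by Lemma
\ref{taylor}(i) applied to $f=\sum w_i\chi_i$ on $G_{b_n}$. Their Moore
matrix is therefore invertible, and the leading terms cannot cancel in all
of $\gamma_0,\dots,\gamma_{r-1}$. They do cancel in
$\gamma_1,\dots,\gamma_{r-1}$. Hence $v(\gamma_0)=v(w_n\beta_n)=m-i_0$.

Now take a scaffold of precision $\euc$. Put $\theta=\Psi_1$ and
$\nu_1=p^{n-1}b_1=\nu(\theta)$. Each application of $\theta$ lowers the
digit $\eua(t)_1$ by one, up to an error of precision $\euc$. So
$\nu(\theta^p)\ge p\nu_1+\euc$.

The $b_i$ are congruent modulo $N$, so the $u_i$ are congruent modulo $p$.
Hence $\eua(v(x_i))=p^{n-1}$ and $x_i\in K^\times x_1(1+\euP)$ for all $i$.
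It follows that $\zeta=\theta x_1/x_1$ has valuation $\nu_1$, and that
$\theta x_i\in\zeta x_i(1+\euP)$. Thus
$(\theta x_i)^p\in\zeta^p\beta_i(1+\euP)$. By Lemma \ref{power} and
\eqref{basic},
$$v(\theta^pz_0+p\zeta^p\gamma_0)>m+p\nu_1+\euc_0=v(p\zeta^p\gamma_0).$$
So $v(\theta^pz_0)=v(z_0)+p\nu_1+\euc_0$, and $\euc\le\euc_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{suff} and \ref{nec} show that (a) is equivalent to both
forms of (b). Proposition \ref{bd} gives (b)$\Rightarrow$(d), the
implication (d)$\Rightarrow$(c) is trivial, and Lemma \ref{cb} gives
(c)$\Rightarrow$(b). The statement on precision follows from Propositions
\ref{suff} and \ref{optimal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}]
In characteristic $p$, the space $V=K+\sum Kx_i$ consists of the $y\in L$
with $Iy\subseteq K$, that is, with $I^2y=0$.

We know that (a) implies (e). Assume (e). The monomials in the $\theta_k$
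with exponents below $p$ are then a basis of $K[G]$, and $\theta_k^p=0$. So
$I^2$ is spanned by the monomials of degree at least $2$, and it kills
$y=\theta_0^{p-2}\theta_1^{p-1}\cdots\theta_{n-1}^{p-1}\rho$. Since
$v(y)\equiv-b_n\bmod N$, we have (b).

If $y\in V$ has valuation prime to $p$, then (f) holds with
$W=\{\sigma y-y:\sigma\in G\}$ and $\beta=N_{L/K}(y)$. Conversely, (f) gives
$v(y)=v_K(\beta)$, and the conjugates of $y$ are the $y+\omega$. So $y\in V$
and (b) holds.

Finally, $(c+z_0)^{p^{n-1}}-z_{n-1}$ is the expression in (g). So (g) is
equivalent to (b), by \eqref{top} and Lemma \ref{linear}(ii).
\end{proof}

\section{Examples of dually one-dimensional elementary abelian extensions}

We begin with the extensions of \cite{Eld} and \cite{BE18}.

\begin{proof}[Proof of Corollary \ref{error}]
Choose $w\ne0$ with $\sum_iw_i\Omega_i^{p^j}=0$ for $0\le j\le n-2$, and put
$m=m(w)$. For $1\le k<n$,
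$$\gamma_k=\beta\sum_i\big(w_i\Omega_i^{p^{n-1-k}}\big)^{p^k}+
\sum_iw_i^{p^k}\epsilon_i .$$
We have $v(\epsilon_i)\ge-pb_i$, and hence
$v(\Omega_i^{p^{n-1}}\beta)\ge-p\ell_i$. The first part has valuation at
least $p^km+\euc_0$, by \eqref{cross} and \eqref{basic}. The second has
valuation at least $p^km$. So (c) holds.
\end{proof}

\begin{lemma}\label{sharp}
Let $K$ have characteristic $p$, let $n\ge2$, and let $\beta_1,\dots,\beta_n$
come from an Artin--Schreier system that satisfies \eqref{dual}. Replace one
$\beta_i$ by $\beta_i+\epsilon$, where $e=v_K(\epsilon)$ satisfies
$$\max\{-u_i,\,-b_i/p^{n-2}\}<e<-b_i/p^{n-1},\qquad
e\not\equiv0,\,-b_i\bmod p .$$
Then the new extension has the same breaks, but it has no Galois scaffold.
\end{lemma}
\begin{proof}
The leading terms of the $\beta_j$ are unchanged, and so the breaks are too.
In the old extension $v(z_0)=m$, so \eqref{frob} and \eqref{top} give
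$v(\gamma_n)=Nm$. The change adds $w_i^{p^k}\epsilon$ to $\gamma_k$. This
term has valuation $p^k(m+b_i)+Ne$, which exceeds $p^km$ for $k\ge2$ and is
less than $pm$ for $k=1$. In the new extension, \eqref{frob} and \eqref{top}
therefore give $v(z_k)=p^km$ for $1\le k<n$, and
$v(z_0)=m+b_i+p^{n-1}e$. Since $m\equiv-b_i\bmod N$, the valuations of
$1,z_0,\dots,z_{n-1}$ are distinct modulo $N$ and all divisible by $p$. So
(b) fails.
\end{proof}

For odd $p$, one of any three consecutive integers satisfies the congruence
condition on $e$. So when $b_1$ is large, the bound in Corollary \ref{error}
cannot be lowered by $3$ for any $i$.

Next we construct extensions with prescribed breaks. Call
$w_1,\dots,w_r\in K^\times$ {\em reduced} if their valuations are
nondecreasing and, within each block of equal valuation, their leading
coefficients are independent over $\bF_p$. For such elements and $k_0\ge0$,
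\begin{equation}\label{moore}
v\Big(\det\big[w_j^{p^k}\big]_{k_0\le k<k_0+r}\Big)=
\sum_{j=1}^rp^{k_0+r-j}v(w_j).
\end{equation}
Indeed, the terms of least valuation in the determinant give the highest
exponents to the earliest blocks. Their sum is, up to sign, a product of one
Moore determinant for each block, and the leading terms in these do not
cancel.

\begin{proof}[Proof of Corollary \ref{breaks}]
The last condition says that $\euc_0>0$. So the conditions are necessary, by
Theorem \ref{main}, Lemmas \ref{taylor}(i) and \ref{linear}, and the
embedding of $G_b/G_{b+1}$ in $\bF$. (The congruence is due to Keating and
Bondarko, see \cite{Kea}.)

Conversely, assume the conditions. Define $u_i$, $\ell_i$ and $\euc_0$ by the
formulas of \S1.1, and extend $v=Nv_K$ to a separable closure of $K$. Then
\eqref{basic} holds, and the $u_i$ are integers prime to $p$. Put $m=-b_n$,
and choose reduced $w_1,\dots,w_n$ with $v(w_i)=m+b_i$. Let the $\beta_i$
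solve the linear equations
$$\gamma_1=\dots=\gamma_{n-1}=0,\qquad\gamma_n=\pi^m .$$
By Cramer's rule and \eqref{moore},
$$v(\beta_i)=Nm-p^{n+1-i}v(w_i)-(p-1)\sum_{j<i}p^{n-j}v(w_j)=-Nu_i .$$
Let $\wp(x_i)=\beta_i$. As in \S2, each $K(x_i)/K$ is cyclic of degree $p$.
The estimates \eqref{frob} and \eqref{top} use only the valuations of the
$w_i$ and $x_i$, so they apply here, and they give $v(z_0)=m$. As $p\nmid m$,
the field $L=K(x_1,\dots,x_n)$ is fully ramified of degree $N$. Given
$\sigma\ne1$, let $j$ be the least index with $\sigma x_j\ne x_j$. Since $w$
is reduced, $v(\sigma z_0-z_0)=m+b_j$, and so $i(\sigma)=b_j$. Thus the $b_i$
are the lower breaks of $L/K$, and $L/K$ is dually one-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
A {\em marking} of $L/K$ is a basis $\sigma_1,\dots,\sigma_n$ of $G$ with
$G_b=\langle\sigma_i:b_i\ge b\rangle$ for all $b$. All extensions with the
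given breaks have the same number of markings, so we may count marked
extensions. Let $\varpi$ be the proportion of vectors in $\bF_q^n$ whose
coordinates are independent over $\bF_p$ within each block of equal $b_i$.

Marked extensions correspond to $n$-tuples of classes in $K/\wp(K)$ that
have representatives of valuation $-u_i$, with leading coefficients
independent within each block. The image of $\pi^{-u}\euO_K$ in $K/\wp(K)$
has $pq^{\lceil(p-1)u/p\rceil}$ elements. So the number of marked extensions
is $\varpi Nq^{\sum_i\lceil(p-1)u_i/p\rceil}$.

To count those with a scaffold, we use Haar measure with
$\mathrm{vol}(\euO_K)=1$. Put $e_i=(b_i-b_n)/N$. Let $\mathcal D$ be the set
of $(w,\beta)\in K^{n+1}$ with $w$ reduced, $v_K(w_i)=e_i$ and
$v_K(\beta)=-b_n$. Its volume is $\varpi(1-q^{-1})q^{b_n-\sum e_i}$. Let
$P_w$ be the monic additive polynomial of degree $N$ whose roots are the
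$\bF_p$-span of the $w_i$. A point of $\mathcal D$ defines a marked extension
$K(y)$ with the given breaks, by $P_w(y)=\beta$ and $\sigma_iy=y+w_i$. By
Theorem \ref{charp}, the marked extensions that arise are exactly those with
a scaffold.

The points $(w',\beta')$ that define the same marked extension as
$(w,\beta)$ come from the $y'\in V$ with $v(y')=-b_n$. These elements are the
$y'=c+\sum_{k<n}a_ky^{p^k}$ with
$$a_0\in\euO_K^\times,\qquad
v_K(a_k)\ge\lceil(p^k-1)b_n/N\rceil\ \ (k\ge1),\qquad
c\in J=\pi^{-\lfloor b_n/N\rfloor}\euO_K .$$
The map from $(a_k)$ to $w_i'=\sum_ka_kw_i^{p^k}$ is linear. By
\eqref{moore}, its determinant has $v_K$ equal to $\sum p^{n-i}e_i$. For
fixed $(a_k)$, the element $\beta'=P_{w'}(y')$ runs through a coset of
$P_{w'}(J)$. On $J$, the map $P_{w'}$ is $N$-to-one, and its derivative is a
constant with $v_K$ equal to $(p-1)\sum p^{n-i}e_i$. By Fubini's theorem,
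the set of such $(w',\beta')$ has volume $N^{-1}(1-q^{-1})q^{-A}$, where
$$A=-\lfloor b_n/N\rfloor+\sum_{k=1}^{n-1}\lceil(p^k-1)b_n/N\rceil+
\sum_{i=1}^np^{n+1-i}e_i .$$
So the number of marked extensions with a scaffold is
$\varpi Nq^{A+b_n-\sum e_i}$. The exponent equals
$$\sum_{i=1}^n\Big(\big\lceil(p^{n+1-i}-1)b_n/N\big\rceil+
(p^{n+1-i}-1)e_i\Big)=\sum_{i=1}^n\big\lceil(p^{n+1-i}-1)b_i/N\big\rceil .$$
Dividing the two counts gives the theorem.
\end{proof}

One finds $\Delta=0$ for biquadratic extensions and for weakly ramified
extensions, in agreement with \cite[Lemmas 5.1 and 5.3]{Eld}. One also finds
$\Delta=0$ when $p=2$, $n=3$ and $b_1=b_2=b_3=3$, so all of these extensions
have a scaffold. Few of them are near one-dimensional. Write their
Artin--Schreier classes as $a_i\pi^{-3}+a_i'\pi^{-1}$ plus a constant. Then
\eqref{near} with Elder's bound forces $(a_i')$ into the plane spanned by
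$(a_i)$ and $(a_i^{1/2})$, which happens for a proportion $1/q$ of them.

Our last example concerns the looser notion described at the end of \S1.3.

\begin{lemma}\label{weak}
Let $p$ be odd, let $K=\bF((\pi))$, and let $\omega\in\bF\setminus\bF_p$.
Define $L=K(x_1,x_2)$ by
$$\wp(x_1)=\pi^{1-p},\qquad\wp(x_2)=\omega^p\pi^{1-p}+\pi^{-1}.$$
Then $L/K$ has no Galois scaffold. Nevertheless $K[G]$ has a basis
$\{\Theta_k\}_{0\le k<p^2}$ such that $v(\Theta_k\rho)=v(\rho)+k$ whenever
$v(\rho)\equiv p-1\bmod p^2$.
\end{lemma}
\begin{proof}
The only break is $b=p-1$, and the first claim follows from Lemma
\ref{sharp}. Put $x=x_1$, $y=x_2-\omega x$ and $z=y-\pi^{p-2}x^{p-1}$. Then
$$z^p=y-\wp(\omega)x+\pi^{-1}-\pi^{-1}(1+\pi^{p-1}x)^{p-1}.$$
Here $v(x)=-pb$, $v(y)=-p$ and $v(\pi^{p-2}x)>0$. So $v(z)=-b$, and the
$z^ix^j$ with $0\le i,j<p$ form a valuation basis. Let $\partial_1$ and
$\partial_2$ be the formal partial derivatives in $z$ and $x$ on this basis.
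Then $\nu(\partial_1)\ge b$ and $\nu(\partial_2)\ge pb$.

Put $U=\pi^{p-2}x^{p-1}\partial_1$ and $T=\sum_{a<p}U^a/a!$. Then
$\nu(U)\ge-1$, $\det T=1$ and $T(z^ix^j)=y^ix^j$. The group $G$ translates
$x$ and $y$ by constants. So by Taylor's formula and a dimension count, the
operators $T\partial_1^i\partial_2^jT^{-1}$ are a basis of $K[G]$. Since
$\partial_1$ commutes with $U$ and $\partial_2$, and $\partial_1^p=0$, a
nonzero term in the expansion of such an operator has at most $p-1-i$
factors $U$. For $(i,j)\ne(0,0)$, the least residue of $(i+pj)b$ modulo $p^2$
is at least $p-i$. Therefore
$$\Phi_{ij}=\pi^{-\lfloor(i+pj)b/p^2\rfloor}\,
T\partial_1^i\partial_2^jT^{-1}
\quad\text{has}\quad\nu(\Phi_{ij})\ge1\qquad\text{for }(i,j)\neq(0,0).$$

Let $\rho_0=z^{p-1}x^{p-1}$ and $t=v(\rho_0)$, so that $t\equiv b\bmod p^2$.
The $T^{-1}\Phi_{ij}T\rho_0$ are an $\euO_K$-basis of $\euP^t$. So the
$\Phi_{ij}T\rho_0$ span a lattice of the same volume as $\euP^t$. Write
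$\rho_0=\eta T\rho_0$ with $\eta\in K[G]$. The operator $\Phi_{p-1,p-1}$ kills
$IL$, and it takes the same nonzero value on $\rho_0$ and $T\rho_0$. Hence
$\eta\in1+I$ and $\det\eta=1$. The $\Phi_{ij}\rho_0$ therefore span a lattice
of the same volume as $\euP^t$. They lie in $\euP^t$, so they span it.

Thus every $\rho$ of valuation $t$ is $\xi\rho_0$, where $\xi\in K[G]$ is a
unit of $\euO_K$ plus an element with $\nu\ge1$. Such a $\xi$ preserves
valuations. So $v(\theta\rho)=v(\xi\theta\rho_0)=v(\theta\rho_0)$ for all
$\theta\in K[G]$. Now define $\Theta_k$ by $\Theta_k\rho_0=\pi_L^k\rho_0$.
\end{proof}

\end{document}
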